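# Optimal bounds for the Lovász Local Lemma with resampling oracles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey and Vondrák made the Lovász Local Lemma algorithmic for arbitrary resampling oracles. Their bound on the number of resamplings is roughly the square of the Moser–Tardos bound $X=\sum_i x_i/(1-x_i)$, and they asked whether this loss can be eliminated. We improve their theorem under the same hypotheses. When neighbourhood sums are bounded, as in the symmetric local lemma, the bound drops from $X^2$ to $X^{5/3}$. We also prove that no black-box algorithm has a smaller exponent, so the loss cannot be eliminated. More generally, if all $x_i\le 1/2$ and neighbourhood sums are of order at most $K$, the worst-case complexity is $\Theta(X^{5/3}+XK/\log K)$.

## 1. Introduction

Let $G$ be a finite graph on $V$. Write $\Gamma(i)$ for the set of neighbours of $i$, and $N_i=\Gamma(i)\cup\{i\}$. Let $(E_i)_{i\in V}$ be events of positive probability in a space $(\Omega,\mu)$. A *resampling oracle* [HV] for $E_i$ is a randomized map $r_i:\Omega\to\Omega$ such that:

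- **(R1)** if $\omega\sim\mu|_{E_i}$, then $r_i(\omega)\sim\mu$;
- **(R2)** if $j\notin N_i$ and $\omega\notin E_j$, then $r_i(\omega)\notin E_j$.

An *instance* consists of such events and oracles, together with numbers $x_i\in(0,1)$ satisfying
$$\mu(E_i)\le x_i\prod_{j\in\Gamma(i)}(1-x_j)\qquad(i\in V).\tag{GLL}$$
The task is to find a *good* state, meaning one that lies in no $E_i$.

The algorithm MaximalSetResample of [HV] samples $\omega\sim\mu$ and then works in rounds. Within a round it repeatedly resamples the first occurring event that is neither equal nor adjacent to one already resampled in that round. It stops when no event occurs. Put
$$X=\sum_i\frac{x_i}{1-x_i},\qquad L=\sum_i\ln\frac1{1-x_i}\le X .$$

### Previous results

In the variable model, Moser and Tardos [MT] proved that $X$ resamplings suffice in expectation. The main theorem of Harvey and Vondrák [HV] covers every instance: with probability at least $1-e^{-t}$, MaximalSetResample performs at most
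$$4X(1+L+t)$$
resamplings. They ask: "Can this quadratic loss be eliminated?"

Better bounds are known under additional hypotheses.

- For *commutative* oracles the bound $X$ holds, by work of Kolmogorov [Ko], Iliopoulos [I], and Harris, Iliopoulos and Kolmogorov [HIK]. This includes the standard oracles for permutations and perfect matchings.
- If the criterion holds with slack $\varepsilon$, then $O((1+L)/\varepsilon)$ resamplings suffice [HV]. The bounds in the broader frameworks [AIS, HMRST] also depend on such a slack.
- For the symmetric local lemma with maximum degree $d$, slack of order $1/d$ is automatic [Sh]. This gives $O(dX)$.

To my knowledge, the Harvey–Vondrák bound has not been improved under its own hypotheses, and no lower bound superlinear in $X$ was known for general algorithms.

### New results

Define
$$Y=\sum_i\frac{x_i}{(1-x_i)^{3/2}},\qquad K=1+\max_i\sum_{j\in N_i}\frac{x_j}{1-x_j},\qquad M=\max_i\frac1{1-x_i}.$$

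**Theorem 1.** *On every instance, with probability at least $1-e^{-t}$, MaximalSetResample performs $O(\Phi\cdot(1+L+t))$ resamplings, where*
$$\Phi=Y^{2/3}+\frac{K}{\ln(eK/M)} .$$
*The implied constant is absolute. In particular, the expected number of resamplings is $O(\Phi\cdot(1+L))$.*

We have $M\le K\le 1+X$ and $Y\le X\sqrt M$. Also $K/\ln(eK/M)$ is increasing for $K\ge M$. Hence
$$\Phi\le X^{2/3}M^{1/3}+\frac{1+X}{\ln(e(1+X)/M)}\le 2(1+X).$$
So for $X\ge1$, Theorem 1 is never worse than the Harvey–Vondrák bound, up to a constant. It is asymptotically better whenever $M=o(X)$. If $K=O(1)$, it gives $O(X^{5/3})$ in place of $O(X^2)$.

The lower bounds hold for all *black-box algorithms*. Such an algorithm may know the whole instance and has unlimited computation and memory. It acquires states only by sampling from $\mu$, or by applying some $r_i$ to any state it acquired earlier. Each such operation is one *call*, and the algorithm must acquire a good state. Restarts, backtracking and branching are all allowed. An instance *requires $T$ calls* if every black-box algorithm making at most $T$ calls fails with probability at least $1/2$.

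**Theorem 2.**

*(a) For every large $R$ there is an instance with maximum degree $d$, $\mu(E_i)\le 1/(e(d+1))$, $x_i=1/(d+1)$ and $X=\Theta(R)$ that requires $\Omega(X^{5/3})$ calls.*

*(b) For every large $n$ and every $k\ge200$ there is an instance with all $x_i\le1/2$, $K\le 2n$ and $X\le 2kn$ that requires $\Omega(kn^2/\log n)$ calls.*

*(c) For every large $n$ and every $v\in[n,2^n]$ there is an instance with $L=\Theta(n)$ and $X=\Theta(v)$ that requires $\Omega(XL)$ calls.*

Thus the question of Harvey and Vondrák has a negative answer, even for the symmetric local lemma. Part (c) shows that an improvement of their bound must involve parameters other than $X$ and $L$.

**Corollary 3.** *Let $3\le K_0\le X_0$. Over instances with all $x_i\le1/2$, $X\le X_0$ and $K\le K_0$, the optimal worst-case expected number of calls is*
$$\Theta\!\left(X_0^{5/3}+\frac{X_0K_0}{\log K_0}\right),$$
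*and MaximalSetResample attains it.*

Harvey and Vondrák proved their bound by showing that (GLL) automatically has slack $\Omega(1/X)$ relative to Shearer's criterion. We follow this strategy. The new ingredient, Theorem 4, yields slack $\Omega(1/\Phi)$.

## 2. Known tools

For a vector $y$ and a set $A$, write $y(A)=\sum_{j\in A}y_j$. The symbol $\lesssim$ hides an absolute constant. For $S\subseteq V$ let
$$D_S(p)=\sum_{I\subseteq S\text{ independent}}(-1)^{|I|}\prod_{i\in I}p_i .$$
*Shearer's region* is $\mathcal S=\{p\in[0,\infty)^V: D_S(p)>0\text{ for all }S\subseteq V\}$. It is relatively open in $[0,\infty)^V$.

**Fact A** ([HV, §5.4 of the arXiv version]). Suppose resampling oracles are given, $\varepsilon\in(0,1)$, and $p'=((1+\varepsilon)\mu(E_i))_i\in\mathcal S$. Then MaximalSetResample performs more than $\frac2\varepsilon\big(\ln\frac1{D_V(p')}+t\big)$ resamplings with probability at most $e^{-t}$.

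A *cluster* is a nonzero vector $C\in\mathbb Z_{\ge0}^V$. Write $p^C=\prod_i p_i^{C_i}$, and write $C\sim i$ if $C(N_i)\ge1$.

**Fact B** (Scott and Sokal [SS, §2]). The Taylor series $-\ln D_V(p)=\sum_Ca(C)p^C$ has nonnegative coefficients. For $p\ge0$ it converges if and only if $p\in\mathcal S$, and then the equality holds.

Restricting to clusters supported in $S$ gives the series for $-\ln D_S$. Hence $\mathcal S$ is down-closed, and on $\mathcal S$ the value $D_S(p)$ is nonincreasing in both $S$ and $p$. We may differentiate termwise on $\mathcal S$, and
$$\partial_i(-\ln D_V)=\frac{D_{V\setminus N_i}}{D_V}=\exp\sum_{C\sim i}a(C)p^C.\tag{1}$$
Monotone convergence also gives an *exit principle*: if a continuous nondecreasing path starts in $\mathcal S$ and leaves it, then $D_V=0$ at its first point outside $\mathcal S$.

Given $C$, take $C_i$ labelled copies of each vertex $i$, and join distinct copies of $i$ and $j$ whenever $j\in N_i$. Let $\bar a(C)$ be the number of spanning trees of this graph, divided by $\prod_i C_i!$. Put $\bar F(p)=\sum_C\bar a(C)p^C$ and $\bar z_i=p_i\partial_i\bar F$. Bars always denote these tree quantities.

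**Fact C** (Penrose [P]; see [SS, §2]). $a(C)\le\bar a(C)$ for every $C$.

Deleting the root of a rooted tree gives the standard identity
$$\partial_i\bar F=\exp\bar z(N_i)=\exp\sum_CC(N_i)\,\bar a(C)p^C.\tag{2}$$
Suppose that $p,y>0$ satisfy the Kotecký–Preiss condition [KP]
$$p_i\le y_ie^{-y(N_i)}\qquad(i\in V).\tag{KP}$$
Induction on the height of the trees in (2) then gives $\bar z_i(p)\le y_i$. Consequently $p\in\mathcal S$ and
$$-\ln D_V(p)\le \bar F(p)\le y(V).\tag{3}$$

## 3. Automatic slack

**Theorem 4.** *There is an absolute constant $c_0>0$ with the following property. Let $p,y>0$ satisfy (KP), let $s\in(0,\infty)^V$, and put*
$$\kappa_i=s_i+\sum_{j\in N_i}y_js_j,\qquad \kappa=\max_i\kappa_i .$$
*Suppose that*
$$\eta:=\sum_iy_is_i^{3/2}\le c_0\qquad\text{and}\qquad e^{8\kappa}\sum_iy_is_i^2\le c_0 .$$
*Then $p'=(p_ie^{s_i})_i$ lies in $\mathcal S$, and $-\ln D_V(p')\le 2+e\,y(V)$.*

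The tree series may diverge at $p'$, so Fact C alone cannot prove this. We use the difference between (1) and (2): a cluster that meets $N_i$ several times is counted only once in (1). Once large clusters become significant, this saving offsets their growth. We carry out this argument after removing a set of vertices of small total weight, and then put those vertices back.

Replacing $y$ by $\bar z(p)\le y$ preserves the hypotheses and strengthens the conclusion. So we assume that $y=\bar z(p)$, and thus $y_i=p_ie^{y(N_i)}$. Define
$$p_i(\theta)=p_ie^{\theta s_i},\qquad |C|=\sum_is_iC_i,$$
$$w_\theta(C)=a(C)p^Ce^{\theta|C|},\qquad \bar w_\theta(C)=\bar a(C)p^Ce^{\theta|C|}.$$
Call $C$ *small* if $|C|\le1$ and *large* otherwise. We write $\bar z_i(\theta)$ for $\bar z_i(p(\theta))$. Primes on functions of $\theta$ denote derivatives. For $\theta<0$, all derivatives of the tree series converge.

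### 3.1 Estimates for trees

For $\theta<0$, identity (2) gives $\bar z_i'=\bar z_i\,(s_i+\bar z'(N_i))$. So the positive vector $h=\bar z'(\theta)$ satisfies $h(N_i)\le h_i/\bar z_i(\theta)$. Sum the inequality $2|f_if_j|\le f_i^2h_j/h_i+f_j^2h_i/h_j$ over all $i$ and $j\in N_i$, and let $\theta\uparrow0$. This gives
$$\sum_i\sum_{j\in N_i}|f_if_j|\le\sum_i\frac{f_i^2}{y_i}\qquad\text{for all }f\in\mathbb R^V.\tag{4}$$
Hence the symmetric matrix $(\sqrt{y_iy_j}\,\mathbf 1_{j\in N_i})$ has operator norm at most 1. Applying it to the vector $(\sqrt{y_i}\,s_i)_i$ yields
$$\sum_iy_i\kappa_i^2\le4\sum_iy_is_i^2.\tag{5}$$

Let $\psi_i=\ln(y_i/\bar z_i(-1))$ and $\varphi_i=1-e^{-\psi_i}$. By (2),
$$\psi_i=s_i+\sum_{j\in N_i}y_j\varphi_j .$$
Multiply by $y_i\varphi_i$ and sum over $i$. Using $\psi_i\ge\varphi_i+\varphi_i^2/2$, then (4), then Hölder's inequality, we get
$$\tfrac12\sum_i y_i\varphi_i^3\le\sum_i y_is_i\varphi_i\le\eta^{2/3}\Big(\sum_i y_i\varphi_i^3\Big)^{1/3}.$$
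Therefore $\sum y_i\varphi_i^3\le3\eta$ and $\sum y_is_i\varphi_i\le2\eta$.

By convexity, $\bar z_i'(-1)\le \bar z_i(0)-\bar z_i(-1)=y_i\varphi_i$. It follows that
$$\bar Q:=\sum_C\bar w_{-1}(C)|C|^2=\sum_is_i\bar z_i'(-1)\le2\eta\tag{6}$$
and
$$s_i+\sum_{C\sim i}\bar w_{-1}(C)|C|\le s_i+\sum_{j\in N_i}\bar z_j'(-1)\le\psi_i.\tag{7}$$

Let $U=\{i:\psi_i\le1\}$ and $B=V\setminus U$. On $U$ we have $\psi_i\le2\varphi_i$, and on $B$ we have $\varphi_i>1/2$. Thus
$$\sum_{i\in U}y_i\psi_i^3\le24\eta,\qquad y(B)\le24\eta.\tag{8}$$

### 3.2 The graph induced on $U$

In this subsection, all vertices, neighbourhoods and clusters are those of $G[U]$, and $\mathcal S_U$ is its Shearer region. When $p(\theta)|_U\in\mathcal S_U$, define
$$z_i=\sum_Cw_\theta(C)C_i,\qquad u_i=\ln\frac{z_i}{y_i},\qquad \chi_i=s_i+\sum_{C\sim i}w_\theta(C)|C|,$$
$$\Delta_i=\sum_{C\sim i}w_\theta(C)\,(C(N_i)-1),\qquad Q=\sum_Cw_\theta(C)|C|^2 .$$
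All of these are nondecreasing in $\theta$. Identity (1) says that
$$z_i=p_i(\theta)\exp\sum_{C\sim i}w_\theta(C)=p_i(\theta)\exp\big(z(N_i)-\Delta_i\big).$$
In particular $u_i'=\chi_i$ and $Q=\sum_is_iz_i\chi_i$. Condition (KP) also holds in $G[U]$, so for $\theta\le1$ we have
$$u_i+\Delta_i\le s_i+\sum_{j\in N_i}(z_j-y_j).\tag{9}$$
Since $\mathbf 1_{C\sim i}\le C(N_i)$, we also have
$$\chi_i\le s_i+\sum_{j\in N_i}z_j\chi_j.\tag{10}$$

**Lemma 5.** *Let $q_0=1/(72e^9)$. If $\theta\in[-1,1]$, $p(\theta)|_U\in\mathcal S_U$ and $Q(\theta)\le q_0$, then $Q(\theta)\lesssim\eta$.*

*Proof.* Quantities without an argument are evaluated at $\theta$.

**Step 1: pointwise bounds.** By (7) and Fact C, $\chi_i(-1)\le\psi_i\le1$. Small clusters satisfy $w_\theta\le e^2w_{-1}$, and large clusters satisfy $|C|\le|C|^2$. So $\chi_i\le e^2+Q\le9$.

Fact C also gives $u_i\le0$ for $\theta\le 0$. Since $u_i'=\chi_i$ is nondecreasing, we conclude that
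$$u_i\le\chi_i\le9.\tag{11}$$

**Step 2: large $\chi_i$ forces large $\Delta_i$.** We claim that
$$\chi_i\le e^{20}\psi_i+3\sqrt{Q\Delta_i}.\tag{12}$$
Put $A=N_i$. By Cauchy–Schwarz, the clusters with $C(A)\ge2$ contribute at most $\sqrt{Q\Delta_i}$ to $\chi_i$. It remains to treat those with $C(A)=1$.

Let $F=-\ln D_U$. Let $p^\circ$ be $p(\theta)$ with the coordinates in $A$ set to zero, and let $\sum^\circ$ denote a sum over clusters with $C(A)=0$. For $j\in A$ put
$$v_j(\theta)=p_j(\theta)\,\partial_jF(p^\circ)=p_j(\theta)\exp\sum\nolimits^\circ_{C\sim j}w_\theta(C).$$
This is the total weight of the clusters with $C(A)=C_j=1$. Differentiating in $\theta$ gives
$$\sum_{C(A)=1}w_\theta(C)|C|=\sum_{j\in A}v_j(\theta)\Big(s_j+\sum\nolimits^\circ_{C\sim j}w_\theta(C)|C|\Big).\tag{13}$$
On $[-1,\theta]$ we have $(\ln v_j)'\le\chi_j\le9$, so $v_j(\theta)\le e^{18}v_j(-1)$. Hence the right side of (13), with the large clusters omitted from the inner sum, is at most $e^{20}$ times the value of (13) at $-1$. That value is at most $\psi_i-s_i$.

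The omitted terms add up to
$$\sum\nolimits^\circ_{C\text{ large}}w_\theta(C)|C|\,m(C),\qquad\text{where } m(C)=\sum_{j\in A:\,C\sim j}v_j .$$
For $j,k\in A$, let $b_{jk}$ be the total weight of the large clusters with $C(A)=0$, $C\sim j$ and $C\sim k$. Then $b_{jk}\le Q\le1$. Direct differentiation and Fact B give, at $p^\circ$,
$$\partial_j\partial_kF=\partial_jF\,\partial_kF-\mathbf 1_{k\notin N_j}\frac{D_{U\setminus(N_j\cup N_k)}}{D_U},$$
$$\frac{D_{U\setminus(N_j\cup N_k)}}{D_U}=\partial_jF\,\partial_kF\,\exp\Big(-\sum\nolimits^\circ_{C\sim j,\,C\sim k}w_\theta(C)\Big).$$
Therefore $\partial_j\partial_kF\ge(1-e^{-b_{jk}})\,\partial_jF\,\partial_kF\ge\frac12b_{jk}\,\partial_jF\,\partial_kF$. Taking the terms of degree two in the variables indexed by $A$, we get
$$\Delta_i\ge\sum_{C(A)=2}w_\theta(C)=\frac12\sum_{j,k\in A}p_j(\theta)p_k(\theta)\,\partial_j\partial_kF(p^\circ)\ge\frac14\sum\nolimits^\circ_{C\text{ large}}w_\theta(C)\,m(C)^2 .$$
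By Cauchy–Schwarz, the omitted terms total at most $2\sqrt{Q\Delta_i}$. This proves (12).

**Step 3: an upper bound on $\Delta$.** Put
$$f_i=z_i(1+\chi_i)-y_i,\qquad g_i=\max(f_i,0),\qquad E=\sum_ig_i\chi_i^2 .$$
Adding (9) and (10) gives $u_i+\chi_i+\Delta_i\le2s_i+g(N_i)$. Multiply by $g_i$, sum over $i$, and apply (4):
$$\sum_ig_i\Delta_i\le2\sum_ig_is_i+\sum_ig_i\Big(\frac{f_i}{y_i}-u_i-\chi_i\Big).$$
If $f_i>0$, then $e^{u_i}(1+\chi_i)>1$. Together with (11), this gives $|u_i|\le\chi_i\le9$. For such $i$,
$$\frac{f_i}{y_i}-u_i-\chi_i=(e^{u_i}-1-u_i)+(e^{u_i}-1)\chi_i\le2e^9\chi_i^2,$$
$$g_i=z_i(1-e^{-u_i}+\chi_i)\le z_i(u_i+\chi_i)\le2z_i\chi_i .$$
Thus $\sum_i g_i\Delta_i\le4Q+2e^9E$.

By (12), $\chi_i^2\le2e^{40}\psi_i^2+18Q\Delta_i$. Hence
$$E\le4e^{40}\sum_iz_i\chi_i\psi_i^2+72Q^2+36e^9QE .$$
Since $36e^9Q\le1/2$, we obtain
$$E\lesssim Q+\sum_iz_i\chi_i\psi_i^2.\tag{14}$$

**Step 4: conclusion.** Multiply (10) by $z_i\chi_i$, sum over $i$, and apply (4):
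$$\sum_iz_i\chi_i^2(1-e^{u_i})\le Q.\tag{15}$$
We also have, for every $i$,
$$z_i\chi_i/10\le z_i(1-e^{u_i})+e^9g_i.\tag{16}$$
Indeed, if $f_i\le0$, then $1-e^{u_i}\ge\chi_i/(1+\chi_i)$. If $f_i>0$, then the right side is at least $z_i(1-e^{u_i})+e^{u_i}f_i=z_ie^{u_i}\chi_i\ge z_i\chi_i/(1+\chi_i)$.

Let $W=\sum_iz_i\chi_i^3$. Multiplying (16) by $\chi_i^2$, summing, and using (14) and (15), we get
$$W\lesssim Q+\sum_iz_i\chi_i\psi_i^2 .$$
By Hölder's inequality, the bound $z_i\le e^9y_i$, and (8),
$$Q+\sum_iz_i\chi_i\psi_i^2\le W^{1/3}\Big[\Big(\sum_iz_is_i^{3/2}\Big)^{2/3}+\Big(\sum_iz_i\psi_i^3\Big)^{2/3}\Big]\lesssim W^{1/3}\eta^{2/3}.$$
So $W\lesssim\eta$, and then $Q\lesssim\eta$. ∎

Choose $c_0$ small enough that (6) gives $Q(-1)\le q_0/2$, and that the conclusion of Lemma 5 gives $Q(\theta)\le q_0/2$. Consider the set of $\theta\in[-1,1]$ for which $p(\theta)|_U\in\mathcal S_U$ and $Q(\theta)\le q_0$. It is an interval containing $-1$.

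The interval is relatively open in $[-1,1]$, by Lemma 5 and continuity. It is also closed. At its right endpoint, monotone convergence gives $Q\le q_0$, so $\sum_Cw_\theta(C)\le q_0/\min_is_i^2<\infty$, and Fact B applies. We conclude that
$$p(1)|_U\in\mathcal S_U\qquad\text{and}\qquad Q(1)\le1 .$$
Splitting into small and large clusters and using (3) gives
$$-\ln D_U(p(1))\le e\bar F(p)+Q(1)\le e\,y(V)+1.\tag{17}$$

### 3.3 Restoring the vertices of $B$

We now return to the whole graph $G$.

**Lemma 6.** *For $i\in B$, at the point $p(1)$, we have $p_i(1)\,D_{U\setminus N_i}/D_U\lesssim y_ie^{8\kappa_i}$.*

*Proof.* Put $A=N_i$ and $\bar\Delta=\sum_{C\sim i}\bar w_0(C)(C(A)-1)$. Then $\sum_{C\sim i}\bar w_0(C)=y(A)-\bar\Delta$. We first prove a tree version of (12):
$$\sum_{C\sim i}\bar w_{-1}(C)|C|\le\sum_{j\in A}y_js_j+3\sqrt{\bar Q\bar\Delta}.\tag{18}$$
The clusters with $C(A)\ge2$ contribute at most $\sqrt{\bar Q\bar\Delta}$.

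Let $p^\circ$ be $p(-1)$ with the coordinates in $A$ set to zero, and let $\sum^\circ$ again run over clusters with $C(A)=0$. Put
$$\bar v_j=p_j(-1)\,\partial_j\bar F(p^\circ)\le y_j,\qquad \bar m(C)=\sum_{j\in A}\bar v_j\,C(N_j).$$
As in (13), but using (2),
$$\sum_{C(A)=1}\bar w_{-1}(C)|C|=\sum_{j\in A}\bar v_js_j+\sum\nolimits^\circ_C\bar w_{-1}(C)|C|\,\bar m(C).\tag{19}$$
Let $\mathcal D_j=\sum_{l\in N_j}p_l\partial_l$, so that (2) reads $\partial_j\bar F=\exp(\mathcal D_j\bar F)$. Then
$$\partial_k\partial_j\bar F=\partial_j\bar F\cdot\partial_k\mathcal D_j\bar F\ \ge\ \partial_j\bar F\cdot\mathcal D_j\partial_k\bar F=\partial_j\bar F\cdot\partial_k\bar F\cdot\mathcal D_j\mathcal D_k\bar F .$$
Evaluating at $p^\circ$ gives
$$\bar\Delta\ge\sum_{C(A)=2}\bar w_{-1}(C)\ge\frac12\sum\nolimits^\circ_C\bar w_{-1}(C)\,\bar m(C)^2 .$$
So the last sum in (19) is at most $\sqrt{2\bar Q\bar\Delta}$. This proves (18).

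For $0\le r\le1$ we have $e^r\le1+e^2re^{-r}$. So small clusters satisfy $w_1(C)\le\bar w_0(C)+e^2\bar w_{-1}(C)|C|$. The large clusters supported in $U$ have total $w_1$-weight at most $Q(1)\le1$. Therefore
$$\ln\frac{D_{U\setminus N_i}}{D_U}\le1+y(A)-\bar\Delta+e^2\sum_{j\in A}y_js_j+3e^2\sqrt{\bar Q\bar\Delta}\ \le\ y(A)+8\sum_{j\in A}y_js_j+O(1).$$
The last step uses $3e^2\sqrt{\bar Q\bar\Delta}-\bar\Delta\le\frac94e^4\bar Q$ and (6). Since $p_i(1)=y_ie^{s_i-y(A)}$, the lemma follows. ∎

*End of the proof of Theorem 4.* We have $e^{8\kappa_i}\le e^8+e^{8\kappa}\kappa_i^2$. By Lemma 6, (8) and (5),
$$\sum_{i\in B}p_i(1)\frac{D_{U\setminus N_i}}{D_U}\lesssim y(B)+e^{8\kappa}\sum_iy_i\kappa_i^2\lesssim c_0 .$$
Take $c_0$ small enough that the left side is at most $1/2$.

Keep the coordinates in $U$ equal to $p_i(1)$, and give each $i\in B$ the value $\lambda p_i(1)$, with $\lambda$ increasing from 0 to 1. While this path is in $\mathcal S$,
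$$-\frac{dD_V}{d\lambda}=\sum_{i\in B}p_i(1)D_{V\setminus N_i}\le\sum_{i\in B}p_i(1)D_{U\setminus N_i}\le\frac{D_U}2 .$$
Thus $D_V\ge D_U/2>0$, and by the exit principle the path never leaves $\mathcal S$. Together with (17), this proves the theorem. ∎

## 4. Proof of Theorem 1

We reduce (GLL) to (KP) by splitting vertices. Put
$$p_i=x_i\prod_{j\in\Gamma(i)}(1-x_j),\qquad \ell_i=-\ln(1-x_i),\qquad P_i=-\ln(1-p_i).$$
By convexity, $-\ln(1-\lambda x)\le-\lambda\ln(1-x)$ for $\lambda\in[0,1]$. Hence $P_i\le\ell_ie^{-\ell(\Gamma(i))}$.

Let $\delta=c/\Phi$, where $c\le1/64$ is a small absolute constant, and let
$$s_i=\delta\,\frac{e^{\ell_i}-1}{\ell_i}.$$
Then $\ell_is_i=\delta x_i/(1-x_i)$. Since $\ell_i\ge x_i$, we have $s_i\le\delta/(1-x_i)\le\delta M$. Put $r=K/M\ge1$. The definition of $\Phi$ gives
$$\delta^{3/2}Y\le c^{3/2},\qquad \delta K\le c\ln(er),\qquad \delta M\le \frac{c\ln(er)}r\le c .$$

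Choose an integer $m\ge1$ with $\ell_i/m\le s_i/2$ for all $i$. Form a graph $\hat G$ by replacing each vertex by $m$ pairwise nonadjacent copies, and each edge by a complete bipartite graph. Give each copy of $i$ the parameters
$$\hat y_i=\ell_i/m,\qquad \hat p_i=(P_i/m)e^{-\ell_i/m},\qquad s_i .$$
These satisfy (KP) in $\hat G$, and the total $\hat y$-weight is $L$.

We check the hypotheses of Theorem 4. First, $\eta=\sum_i\ell_is_i^{3/2}\le\delta^{3/2}Y\le c^{3/2}$. Second, $\kappa\le\delta M+\delta K\le2\delta K$, so
$$e^{8\kappa}\sum_i\ell_is_i^2\le(er)^{16c}\,c^{3/2}\sqrt{\delta M}\le c^2(er)^{1/4}\sqrt{\frac{\ln(er)}r}\lesssim c^2 .$$
Thus Theorem 4 applies when $c$ is small enough.

Define $p_i''=1-(1-\hat p_ie^{s_i})^m$. For $S\subseteq V$, let $\hat S$ be the set of all copies of vertices of $S$. Summing over the nonempty sets of copies of each vertex shows that $D_S(p'')$, computed in $G$, equals $D_{\hat S}(\hat pe^s)$, computed in $\hat G$. Hence $p''\in\mathcal S$ and $-\ln D_V(p'')\le2+eL$.

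It remains to compare $p''$ with $p$. The choice of $m$ gives $1-p_i''\le\exp(-P_i(1+s_i/2))$. The function $(e^\ell-1)/\ell$ is increasing and $P_i\le\ell_i$, so
$$\frac{P_is_i}2\ge\xi_i:=\frac{\delta p_i}{2(1-p_i)} .$$
Since $\xi_i\le\delta M\le1$,
$$p_i''-p_i\ge(1-p_i)(1-e^{-\xi_i})\ge\frac{(1-p_i)\xi_i}2=\frac{\delta p_i}4 .$$
Thus $(1+\delta/4)\mu(E_i)\le p_i''$ for all $i$. By monotonicity and Fact A, the algorithm performs at most $(8/\delta)(2+eL+t)$ resamplings with probability at least $1-e^{-t}$. ∎

## 5. Lower bounds

Notation introduced in Sections 3 and 4 is not used below.

We start from independent events and insert a long corridor just before the good state. The entrance has exponentially small measure. Near Shearer's boundary, (R1) forces the measure to grow only by a factor $e^{2\varepsilon}$ per step along the corridor, so the corridor can be very long.

The construction uses Shearer's extremal measure [Sh]. The idea that an oracle can store a bias and exploit it later appears in the counterexample to the witness tree lemma in [HV, Appendix A].

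### 5.1 The corridor

Let $H$ be a graph on a vertex set $W$. Call $p^*\in(0,1)^W$ *critical* if $D_S(p^*)\ge0$ for all $S\subseteq W$ and $D_W(p^*)=0$. Put
$$\sigma=\sum_ip_i^*,\qquad \beta=\min_iD_{W\setminus N_i}(p^*),\qquad \rho=\frac{\min_ip_i^*}{\max_ip_i^*}.$$

**Lemma 7.** *Let $p^*$ be critical with $\beta>0$. Let $0<\varepsilon\le1/2$, let $k\ge1$ be an integer, and put $h=k\sigma/12$. Suppose that*
$$e^h\ge\frac{k}{\varepsilon^3\beta\rho}.\tag{20}$$
*Let $G$ consist of $k$ disjoint copies of $H$. Then there are events with $0<\mu(E_i)\le e^{-\varepsilon}p_i^*$, and resampling oracles with respect to $G$, that require $T=\lfloor h/\varepsilon\rfloor$ calls.*

*Proof.* For an independent set $I$ of $H$ let
$$q_I=\sum_{J\supseteq I\text{ independent}}(-1)^{|J\setminus I|}\prod_{j\in J}p_j^*=\Big(\prod_{i\in I}p_i^*\Big)D_{W\setminus\bigcup_{i\in I}N_i}(p^*)\ \ge0 .$$
Möbius inversion gives $\sum_{J\supseteq I}q_J=\prod_{i\in I}p_i^*$. So $q$ is a probability distribution, and $q_\emptyset=0$. By inclusion–exclusion,
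$$\sum_{I:\ I\setminus N_i=J}q_I=\frac{q_{J\cup\{i\}}}{p_i^*}\qquad\text{for independent }J\subseteq W\setminus N_i.\tag{21}$$
For $J=\emptyset$, this sum equals $D_{W\setminus N_i}(p^*)$, which therefore lies in $[\beta,1]$.

**States.** For $i\in V(G)$ let $b_i=e^{-2\varepsilon}p_i^*$. Put
$$\pi=\prod_{i\in V(G)}(1-b_i)\le e^{-4h},\qquad \alpha_t=\frac\pi\beta\,e^{2\varepsilon t}.$$
The measure $\mu$ is proportional to the masses $\nu$ in the following table.

| State | Events that occur | Mass $\nu$ |
|---|---|---|
| base state $S$, where $\emptyset\ne S\subseteq V(G)$ | those in $S$ | $\prod_{i\in S}b_i\prod_{i\notin S}(1-b_i)$ |
| corridor state $(c,I,t)$, where $c\in[k]$, $q_I>0$, $0\le t<T$ | those of $I$, in copy $c$ | $\alpha_tq_I$ |
| $\bot$ | none | $\alpha_T$ |
| $\top$ | all | $m$ |

Let $\zeta$ be the total mass of the corridor states and $\bot$, and set $m=\zeta\max_ib_i/\varepsilon$. The only good state is $\bot$. Summing a geometric series and using (20),
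$$\pi\le\zeta\le\frac{k\alpha_T}\varepsilon\le\frac{ke^{-2h}}{\varepsilon\beta}\le\varepsilon^2\rho e^{-h},\qquad m\le\varepsilon e^{-h}\min_ib_i.\tag{22}$$
The states other than $\top$ have total mass $Z=1-\pi+\zeta\ge1$.

**Oracles away from $\top$.** Let $i$ lie in copy $c$. Outside $E_i$, let $r_i$ be the identity. On $E_i\setminus\{\top\}$, define it as follows.

1. A base state $S$ stays fixed with probability $b_i$. Otherwise it moves to $S\setminus\{i\}$. If that set is empty, it moves instead to $(c,I,0)$, where $I$ is drawn from $q$ conditioned on $I\subseteq N_i$.
2. A state $(c,I,t)$ with $t<T-1$ moves to $(c,I',t+1)$, where $I'$ is drawn from $q$ conditioned on $I'\setminus N_i=I\setminus\{i\}$. This is well defined by (21).
3. A state $(c,I,T-1)$ moves to $\bot$.

All these moves satisfy (R2). Define the inflow
$$\phi_i(\omega')=\sum_{\omega\in E_i\setminus\{\top\}}\nu(\omega)\Pr[r_i(\omega)=\omega'] .$$
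Its values are as follows.

- At a base state $S$, it is exactly $b_i\nu(S)$.
- At $(c,I,0)$, it is at most $b_i\pi q_I/\beta=b_i\alpha_0q_I$.
- At $(c,I,t+1)$, it is $p_i^*\alpha_tq_I=b_i\alpha_{t+1}q_I$, by (21).
- At $\bot$, it is $p_i^*\alpha_{T-1}=b_i\alpha_T$.
- Everywhere else, it is zero.

So $\phi_i\le b_i\nu$, with equality on base states. Summing over states gives $\nu(E_i\setminus\{\top\})=b_iZ-d_i$, where $0\le d_i\le b_i\zeta$. Since $1-b_i\ge1-e^{-2\varepsilon}\ge\varepsilon$,
$$\mu(E_i)-b_i=\frac{m(1-b_i)-d_i}{Z+m}\in[0,m].$$
By (22), $b_i\le\mu(E_i)\le(1+\varepsilon)b_i\le e^{-\varepsilon}p_i^*$.

**The oracle at $\top$.** Set
$$\Pr[r_i(\top)=\omega']=\frac{\mu(E_i)\nu(\omega')-\phi_i(\omega')}m .$$
These numbers are nonnegative, and their sum is $(\nu(E_i)-\nu(E_i\setminus\{\top\}))/m=1$. The total inflow from $E_i$ is now exactly $\mu(E_i)\nu$, which is (R1). Condition (R2) is vacuous at $\top$.

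**Hardness.** Every sequence of oracle moves from a base state to $\bot$ has length at least $T+1$. So an algorithm making at most $T$ calls can succeed only if one of its samples from $\mu$ is not a base state. By (22), this has probability at most $T(\zeta+m)\le\frac32he^{-h}$. That is less than $1/2$, because (20) forces $h\ge\ln8>2$. ∎

### 5.2 Proof of Theorem 2(b) and 2(c)

Let $H$ be a star with centre $0$. Choose leaf values $p_j^*\in(0,1)$ and set $p_0^*=\prod_j(1-p_j^*)$. This vector is critical, and $\beta\ge p_0^*$.

**(b)** Take $n$ leaves with $p_j^*=1/2$. Put $\xi=2\ln n/n$, and define $\varepsilon=\Theta(\log n/n)$ by $e^{-\varepsilon}=(1-\xi)(1-1/n)$. Set $x_0=1/n$, and $x_j=(1-\xi)/2$ at the leaves.

Then $e^{-\varepsilon}p^*$ satisfies (GLL). At the leaves there is equality, and at the centre we use $(1+\xi)^n\ge n$. For $k$ copies we have $K\le2n$ and $X\le2kn$.

**(c)** Take $n$ leaves with $p_j^*=x_j=1/2$, and one further leaf with $p^*=1-v^{-2}$ and $x=1-1/v$. Set $x_0=1/v$, $e^{-\varepsilon}=(1-1/v)^2$ and $k=200$.

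The right sides of (GLL) are $2^{-n}v^{-2}=p_0^*$ at the centre, $\frac12(1-1/v)$ at an ordinary leaf, and $e^{-\varepsilon}$ at the further leaf. So $e^{-\varepsilon}p^*$ satisfies (GLL). Here $\varepsilon=\Theta(1/v)$, $X=\Theta(v)$ and $L=\Theta(n)$.

In both cases $\sigma\ge n/2$, $\varepsilon\ge2^{-n}$ and $\beta,\rho\ge8^{-n}$. Thus (20) follows from $e^{kn/24}\ge k2^{9n}$, which holds for all $k\ge200$ once $n$ is large. Lemma 7 gives the lower bound $\Omega(kn/\varepsilon)$, as claimed. ∎

### 5.3 Proof of Theorem 2(a)

Fix a large $R$, put $a=e^{-1/R}$, and consider the deformed exponential function
$$f(P)=\sum_{j\ge0}\frac{(-P)^j}{j!}\,a^{\binom j2}.$$
It satisfies $f(0)=1$ and $f'(P)=-f(aP)$.

**The graphs.** Take a random graph on $n$ vertices with edge probability $1-a$. Fix $j\ge2$ and a vertex set $S$. Changing one edge changes the number of independent $j$-subsets of $S$ by at most $n^{j-2}$. By the bounded differences inequality, this number deviates from its mean $a^{\binom j2}\binom{|S|}j$ by more than $\xi n^j$ with probability at most $2e^{-\Omega(\xi^2n^2)}$. This permits a union bound over all $2^n$ sets $S$. Moreover, the degree-$j$ term of $D_S(P/n,\dots,P/n)$ has absolute value at most $P^j/j!$.

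We can therefore choose graphs $H_n$, on vertex sets $W$ of size $n\to\infty$, in which all degrees are $(1-a+o(1))n$ and
$$D_S(P/n,\dots,P/n)=f(P|S|/n)+o(1),\tag{23}$$
uniformly in $S\subseteq W$ and in bounded $P\ge0$.

Let $d$ be the maximum degree of $H_n$. Since $1/(R+1)<1-a<1/R$, we have $n/(2R)\le d+1\le n/R$ for large $n$. So for $P\le R/e$, the constant vector $P/n$ satisfies (KP) with $y_i=1/(d+1)$. By (3) and (23),
$$f(P)\ge e^{-2R}\qquad(0\le P\le R/e).\tag{24}$$

**Claim 1.** *The function $f$ has a first positive zero $P_0$, and $R/e<P_0\le(R/e)\exp(9R^{-2/3})$.*

The lower bound follows from (24). The upper bound is a quantitative form of the classical $1/e$ oscillation criterion for delay equations. Put
$$g(t)=e^tf(Re^{t/R-1}),\qquad A(t)=\int_0^1(1-u)\,g(t-u)\,du .$$
Then $g'(t)=g(t)-e^{t/R}g(t-1)$. Integrating by parts,
$$A''(t)=g'(t)-g(t)+g(t-1)=-(e^{t/R}-1)\,g(t-1).$$
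Let $l=3R^{1/3}$, and suppose that $g>0$ on $(-\infty,3l]$. Then $A$ is positive and concave on $[0,3l]$. Let $A_*$ be its maximum there. Concavity gives $A'(l)\le A_*/l$, $A'(2l)\ge-A_*/l$, and $A\ge A_*/3$ on $[l,2l]$. Hence
$$\frac{2A_*}l\ge-\int_l^{2l}A''\ge\frac lR\int_{l-1}^{2l-1}g\ge\frac lR\int_l^{2l-1}A\ge\frac{l(l-1)A_*}{3R}.$$
So $l^2(l-1)\le6R$, which is false. Thus $g$ vanishes at some $t\le9R^{1/3}$, proving Claim 1.

**Claim 2.** *For large $R$, $f(aP_0)\ge e^{-3R}$.*

The function $f$ is nonnegative and decreasing on $[0,P_0]$. For $R/e\le P\le\sqrt a\,P_0$,
$$f(P)\ge f(P)-f(P/\sqrt a)=\int_P^{P/\sqrt a}f(au)\,du\ge\frac P{2R}f(\sqrt a\,P)\ge\frac16f(\sqrt a\,P).$$
Start from $P=aP_0$. By Claim 1, at most $18R^{1/3}$ applications of this inequality bring us into the range of (24). So $f(aP_0)\ge6^{-18R^{1/3}}e^{-2R}$, proving Claim 2.

**Conclusion.** Since $f'(P_0)=-f(aP_0)<0$, the function $f$ changes sign at $P_0$. By (23), the first positive zero $P_n$ of $P\mapsto D_W(P/n,\dots,P/n)$ tends to $P_0$. By the exit principle and continuity, the constant vector $p^*=P_n/n$ is critical for $H_n$.

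Put $\varepsilon=10R^{-2/3}$. For large $n$, the two claims and (23) give
$$\sigma\ge R/3,\qquad \rho=1,\qquad \beta\ge e^{-4R},\qquad e^{-\varepsilon}p_i^*\le\frac R{en}\le\frac1{e(d+1)} .$$
Condition (20) holds with $k=200$ when $R$ is large. Lemma 7 then gives events and oracles that require $\Omega(R/\varepsilon)=\Omega(R^{5/3})$ calls. They satisfy (GLL) with $x_i=1/(d+1)$, and $X=200n/d=\Theta(R)$. ∎

### 5.4 Proof of Corollary 3

If all $x_i\le1/2$, then $M\le2$, $Y\le\sqrt2\,X$ and $L\le X$. So Theorem 1 gives the upper bound.

For the lower bound we may assume that $X_0$ is large, since at least one call is always needed. The instances in Theorem 2(a) have $K\le3$, and they give $\Omega(X_0^{5/3})$. This suffices when $K_0\le X_0^{2/3}$. Otherwise, Theorem 2(b) with $n=\lfloor K_0/400\rfloor$ and $k=\lfloor X_0/(2n)\rfloor$ also gives $\Omega(X_0K_0/\log K_0)$. ∎
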